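# A short proof of well-posedness for Hall-MHD with magnetic field in $H^{3/2}(\mathbb R^3)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** S. Zhang proved that the viscous, resistive Hall-MHD system is locally well posed for data in $H^s\times H^{3/2}$ with $\frac12<s<\frac52$. We give a short, self-contained proof based on one weighted energy inequality. It uses no Littlewood–Paley theory, no compactness theorem and no earlier result on Hall-MHD. It also covers both endpoints $s=\frac12$ and $s=\frac52$ for all values of the coefficients, gives an explicit lifespan, and contains global existence for small data as a special case.

## 1. The result

Let $\mu,\nu,\kappa>0$. The incompressible Hall-MHD system on $\mathbb R^3$ is

$$
\begin{aligned}
&\partial_tu-\mu\Delta u+u\cdot\nabla u+\nabla p=B\cdot\nabla B,\\
&\partial_tB-\nu\Delta B-\operatorname{curl}(u\times B)+\kappa\operatorname{curl}\big((\operatorname{curl}B)\times B\big)=0,\\
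&\operatorname{div}u=\operatorname{div}B=0,\qquad (u,B)|_{t=0}=(u_0,B_0).
\end{aligned}\tag{1}
$$

We write $\|\cdot\|$ for the $L^2(\mathbb R^3)$ norm, use the unitary Fourier transform, and set

$$
\langle\xi\rangle=\sqrt{1+|\xi|^2},\qquad w_N(\xi)=\frac{|\xi|}{\sqrt{N+|\xi|}}\quad(N\ge0).
$$

**Theorem 1.** *There are $\varepsilon_0,C>0$, depending only on $\mu,\nu,\kappa$, with the following property. Let $\frac12\le s\le\frac52$, let $(u_0,B_0)\in H^s\times H^{3/2}$ be divergence free, and put $M=\|u_0\|_{H^s}+\|B_0\|_{H^{3/2}}$. Let $N\ge0$ and $0<T<\infty$ satisfy*

$$
\big\|w_N\big(|\hat u_0|+\langle\xi\rangle|\hat B_0|\big)\big\|\le\varepsilon_0,\qquad N^2T\le1. \tag{2}
$$

*Then (1) has a solution*

$$
u\in C([0,T];H^s)\cap L^2(0,T;H^{s+1}),\qquad B\in C([0,T];H^{3/2})\cap L^2(0,T;H^{5/2}).
$$

*It is unique in the larger class $L^4(0,T;H^1\times H^2)$, and*

$$
\sup_{[0,T]}\big(\|u\|_{H^s}^2+\|B\|_{H^{3/2}}^2\big)+\int_0^T\big(\|\nabla u\|_{H^s}^2+\|\nabla B\|_{H^{3/2}}^2\big)\,dt\le CM^2. \tag{3}
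$$

Condition (2) does not restrict the data. Indeed $w_N\le|\xi|^{1/2}$, and $w_N\to0$ pointwise as $N\to\infty$. By dominated convergence, (2) holds for every large $N$, with $T=N^{-2}$.

If the data are small in $H^{1/2}\times H^{3/2}$, then (2) holds with $N=0$ and every $T$. The solution is then global, and (3) holds on $[0,\infty)$.

### Previous results

Chae, Degond and Liu [3] proved local well-posedness in $H^r\times H^r$ for $r>\frac52$. Dai reached $r>\frac32$ in [6], and in [7] treated velocities less regular than the magnetic field, still above the critical exponents $\frac12$ and $\frac32$.

Danchin and Tan [8] obtained results in critical Besov spaces. In [9] they gave an energy proof of global existence for $\mu=\nu$ and $(u_0,B_0,\operatorname{curl}B_0)$ small in $\dot H^{1/2}$. That paper leaves open both local existence for large data and the time continuity of $B$ in $\dot H^{3/2}$.

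Zhang [1] proved the following.

* Local well-posedness in $H^s\times H^{3/2}$ for $\frac12<s<\frac52$. This is his main result, [1, Theorem 1.1].
* The case $s=\frac12$ when $\mu=\nu$ [1, Theorem 1.2].
* Global existence and decay for small data when $\frac12<s<\frac52$ [1, Theorem 1.3].

I know of no other proof of his main result. His proof uses Bony's decomposition, product and commutator estimates in Besov spaces, Chemin–Lerner norms and a coupled bootstrap on two quantities. It also relies on three earlier theorems about (1): existence of smooth solutions [3], the BMO blow-up criterion [4], and, for time continuity, well-posedness in $H^r$ with $r>\frac32$. Wu's recent critical theory for generalized electron MHD [15] is also based on Littlewood–Paley analysis.

### What is new

The main contribution is the proof, which rests on two observations.

1. In suitable unknowns, (1) satisfies the same energy inequality as the Navier–Stokes equations, uniformly over a class of Fourier weights. The Hall term is handled by exchanging two variables in an integral.
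2. All data are small for the weight $w_N$ when $N$ is large, so the small-data argument also proves the large-data theorem. The same inequality with the weights $w_K$, $K\to\infty$, gives strong convergence and time continuity.

Theorem 1 contains all the existence and uniqueness statements of [1]. To my knowledge, the large-data cases $s=\frac12$ with $\mu\ne\nu$, and $s=\frac52$, are new. Section 4, which is not needed for Theorem 1, recovers the decay rates of [1].

Several ideas are borrowed. The use of the electron velocity $u-\kappa\operatorname{curl}B$ is from [8, 9], and modified energies for $\mu\ne\nu$ appear in Tan [11]. The field $B+\kappa\operatorname{curl}u$ is classical; see [9] and, for $\mu\neq\nu$, [2]. The $L^2$ difference estimate is standard; compare [1, 3, 9]. Controlling frequency tails by slowly varying weights is in the spirit of Tao's frequency envelopes [12].

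Apart from elementary analysis, we use two standard facts:

* the Sobolev embeddings $\dot H^{1/2}\subset L^3$ and $\dot H^1\subset L^6$;
* the Lions–Magenes lemma [13, Ch. III, Lemma 1.2]: if $z\in L^2(0,T;H^{r+1})$ and $\partial_tz\in L^2(0,T;H^{r-1})$, then $z\in C([0,T];H^r)$, and for $r=0$ one has $\frac d{dt}\|z\|^2=2\langle\partial_tz,z\rangle$.

In Sections 2 and 3, the constants in $\lesssim$ and $\approx$ depend only on $\mu,\nu,\kappa$.

## 2. Two inequalities

Let $\mathbb P$ be the Leray projection, and put

$$
v=u-\kappa\operatorname{curl}B,\qquad F=B\otimes B-u\otimes u,\qquad G=v\times B .
$$

After elimination of the pressure, (1) reads

$$
\partial_tu-\mu\Delta u=\mathbb P\operatorname{div}F,\qquad \partial_tB-\nu\Delta B=\operatorname{curl}G. \tag{4}
$$

Let $P_n$ be the Fourier projection onto $\{|\xi|\le n\}$. We approximate (4) by

$$
\partial_tu-\mu\Delta u=P_n\mathbb P\operatorname{div}F,\qquad \partial_tB-\nu\Delta B=P_n\operatorname{curl}G, \tag{5}
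$$

with data $P_n(u_0,B_0)$. This is a locally Lipschitz ODE in the space of real, divergence-free $L^2$ fields with spectrum in $\{|\xi|\le n\}$. With $J=\operatorname{curl}B$ we have

$$
(\operatorname{div}F,u)+(G,J)=(J\times B,u)+(u\times B,J)=0 .
$$

So $\|u\|^2+\|B\|^2$ is nonincreasing, and the solution $(u_n,B_n)$ of (5) is global. We omit the index $n$ when it is fixed.

Define

$$
c=\tfrac12\min(\mu,\nu),\qquad A=\frac{\max(\mu,\nu)}{\min(\mu,\nu)},\qquad U=(Au,v,B),\qquad f=|\hat U|.
$$

The function $f$ is even in $\xi$, because $U$ is real. Since $\operatorname{div}B=0$, we have $\kappa|\xi||\hat B|=|\hat u-\hat v|$, and hence

$$
f\approx|\hat u|+\langle\xi\rangle|\hat B|. \tag{6}
$$

In particular, $U\in H^r$ if and only if $(u,B)\in H^r\times H^{r+1}$.

A *weight of order* $k\ge0$ is a function $m=m(|\xi|)$, positive for $\xi\neq0$, such that $m(r)$ is nondecreasing and $m(r)/r^k$ is nonincreasing. For Theorem 1 we need only $\langle\xi\rangle^{1/2}$ and the $w_K$ with $K\ge0$. All of these have order 1.

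**Lemma 2.** *For every solution of (5) and every weight $m$ of order $k$,*

$$
\frac d{dt}\|mf\|^2+2c\,\big\||\xi|mf\big\|^2\le C(k)\,\big\||\xi|mf\big\|\,\big\|f*(mf)\big\|,
$$

*where $C(k)$ depends only on $k,\mu,\nu,\kappa$.*

*Proof.* By (5),

$$
\partial_tv=\nu\Delta v+(\mu-\nu)\Delta u+P_n\mathbb P\operatorname{div}F-\kappa P_n\operatorname{curl}\operatorname{curl}G .
$$

Together with (5), this gives an equation for $U$. Take its scalar product with $m(D)^2U$. The projections $P_n$ and $\mathbb P$ drop out, and $\frac12\frac d{dt}\|mf\|^2$ is a sum of three kinds of terms.

*Diffusion.* Since $|\mu-\nu|\le2cA$, we have $|\mu-\nu||\hat u||\hat v|\le cf^2$. The linear terms therefore contribute at most

$$
-\int|\xi|^2m^2\big(2cf^2-|\mu-\nu||\hat u||\hat v|\big)\,d\xi\le-c\,\big\||\xi|mf\big\|^2 .
$$

*Quadratic terms with one derivative.* Since $|\hat F|+|\hat G|\lesssim f*f$, the terms $\operatorname{div}F$ and $\operatorname{curl}G$ contribute at most a constant times

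$$
I=\int|\xi|\,m^2f\,(f*f)\,d\xi .
$$

*The term with two derivatives.* Put $a=|\xi|^2m^2$ and $\zeta=-\xi-\eta$. Since $\operatorname{curl}\operatorname{curl}v=-\Delta v$, this term is $-\kappa Q$, where

$$
Q=(v\times B,a(D)v)=(2\pi)^{-3/2}\iint a(\xi)\det\big(\hat v(\xi),\hat v(\eta),\hat B(\zeta)\big)\,d\xi\,d\eta .
$$

The determinant changes sign when $\xi$ and $\eta$ are exchanged. Hence

$$
Q=(2\pi)^{-3/2}\iint_{|\eta|<|\xi|}\big(a(\xi)-a(\eta)\big)\det\big(\hat v(\xi),\hat v(\eta),\hat B(\zeta)\big)\,d\xi\,d\eta .
$$

On this region, the definition of a weight and the inequality $|\xi|-|\eta|\le|\zeta|$ give

$$
0\le a(\xi)-a(\eta)\le a(\xi)\Big(1-\big(|\eta|/|\xi|\big)^{2k+2}\Big)\le(2k+2)\,|\xi|\,m(\xi)^2\,|\zeta| .
$$

By (6), $|\zeta||\hat B(\zeta)|\lesssim f(\zeta)$. As $f$ is even, it follows that $|Q|\lesssim(k+1)I$.

Finally, $|\xi|\le2\max(|\eta|,|\xi-\eta|)$ implies $m(\xi)\le2^k\big(m(\eta)+m(\xi-\eta)\big)$. So $m\,(f*f)\le2^{k+1}f*(mf)$, and the Cauchy–Schwarz inequality applied to $I$ finishes the proof. ∎

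From now on $\lambda=\sqrt{N^2+|\xi|^2}$, so that $\|\lambda\psi\|^2=N^2\|\psi\|^2+\||\xi|\psi\|^2$.

**Lemma 3.** *For $\phi,\psi\in L^2$ and $N\ge0$, we have $\|\phi*\psi\|\le C\|w_N\phi\|\,\|\lambda\psi\|$, with an absolute constant $C$.*

*Proof.* Write $\phi=\phi_1+\phi_2$ with $\phi_1=\phi\,1_{|\xi|<N}$. Since $\int_{|\xi|<N}w_N^{-2}\,d\xi\le8\pi N^2$, the Young and Cauchy–Schwarz inequalities give

$$
\|\phi_1*\psi\|\le\|\phi_1\|_{L^1}\|\psi\|\le CN\|w_N\phi\|\,\|\psi\|.
$$

For $|\xi|\ge N$ we have $|\xi|^{1/2}\le\sqrt2\,w_N$. So, by Plancherel, Hölder and Sobolev,

$$
\|\phi_2*\psi\|\le C\|\check\phi_2\|_{L^3}\|\check\psi\|_{L^6}\le C\|w_N\phi\|\,\big\||\xi|\psi\big\| .
$$

Adding the two bounds proves the lemma. ∎

## 3. Proof of Theorem 1

### Step 1. Uniform bounds

By Lemmas 2 and 3, there is $C_1=C_1(\mu,\nu,\kappa)$ such that, for every weight $m$ of order 1,

$$
\frac d{dt}\|mf\|^2+2c\,\big\||\xi|mf\big\|^2\le C_1\|w_Nf\|\,\|\lambda mf\|^2 .
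$$

Fix $\varepsilon\in(0,1]$ with $2C_1\varepsilon\le\min(c,1)$. Step 4 imposes one more upper bound on $\varepsilon$, which also depends only on $\mu,\nu,\kappa$.

Let $f_0$ be the function $f$ formed from $(u_0,B_0)$, so that $f(0)\le f_0$. By (6), we can choose $\varepsilon_0$ so that (2) implies $\|w_Nf_0\|\le\varepsilon$.

As long as $\|w_Nf\|\le2\varepsilon$, we have

$$
\frac d{dt}\|mf\|^2+c\,\big\||\xi|mf\big\|^2\le N^2\|mf\|^2 . \tag{7}
$$

Since $N^2T\le1$, Gronwall's lemma gives, for such times $t\le T$,

$$
\|mf(t)\|^2+c\int_0^t\big\||\xi|mf\big\|^2\,dt'\le e\,\|mf_0\|^2 . \tag{8}
$$

The choice $m=w_N$ yields $\|w_Nf(t)\|\le\sqrt e\,\varepsilon<2\varepsilon$. By continuity, $\|w_Nf\|\le2\varepsilon$ on all of $[0,T]$. Thus (7) and (8) hold on $[0,T]$ for every $n$ and every weight of order 1.

In particular, $h=\langle\xi\rangle^{1/2}f$ satisfies

$$
\sup_{[0,T]}\|h\|^2+\int_0^T\|\lambda h\|^2\,dt\lesssim M^2 . \tag{9}
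$$

So $U_n$ is bounded in the Banach space

$$
X=C([0,T];H^{1/2})\cap L^2(0,T;H^{3/2}),
$$

which embeds in $L^4(0,T;H^1)$ by interpolation.

### Step 2. Stability and uniqueness

For $i=1,2$, let $(u_i,B_i)$ be divergence free, with $U_i\in L^4(0,T;H^1)$. Suppose that it solves (4) with an extra force $R_i\in L^2(0,T;\dot H^{-1})$ on the right. Write $\delta$ for differences, and put $z=(\delta u,\delta B)$ and $V=|U_1|+|U_2|$.

Since $H^1\subset L^4$, we have $F_i,G_i\in L^2(0,T;L^2)$. So the Lions–Magenes lemma applies to $z$ with $r=0$. Now $|\delta F|\lesssim V|z|$, and

$$
\delta G=v_1\times\delta B+\delta u\times B_2-\kappa(\operatorname{curl}\delta B)\times B_2 .
$$

The last term is pointwise orthogonal to $\operatorname{curl}\delta B$. Hence

$$
\frac d{dt}\|z\|^2+4c\|\nabla z\|^2\lesssim\big(\|Vz\|+\|\delta R\|_{\dot H^{-1}}\big)\|\nabla z\| .
$$

Here $\|Vz\|\le\|V\|_{L^6}\|z\|_{L^3}\lesssim\|V\|_{L^6}\|z\|^{1/2}\|\nabla z\|^{1/2}$. Young's inequality gives $\frac d{dt}\|z\|^2\lesssim\|V\|_{L^6}^4\|z\|^2+\|\delta R\|_{\dot H^{-1}}^2$, and therefore

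$$
\sup_{[0,T]}\|z\|^2\lesssim\Big(\|z(0)\|^2+\int_0^T\|\delta R\|_{\dot H^{-1}}^2\,dt\Big)\exp\Big(C\int_0^T\|V\|_{L^6}^4\,dt\Big). \tag{10}
$$

Taking $R_1=R_2=0$ proves uniqueness.

### Step 3. Convergence

The pair $(u_n,B_n)$ solves (4) with the force $R_n=(P_n-1)(\mathbb P\operatorname{div}F_n,\operatorname{curl}G_n)$. By Lemma 3 and Step 1,

$$
\|R_n\|_{\dot H^{-1}}\lesssim n^{-1/2}\big\|\langle\xi\rangle^{1/2}(f_n*f_n)\big\|\lesssim n^{-1/2}\|f_n*h_n\|\lesssim n^{-1/2}\|\lambda h_n\| .
$$

By (9), $R_n\to0$ in $L^2(0,T;\dot H^{-1})$. By (10), $(u_n,B_n)$ is then Cauchy in $C([0,T];L^2)$. Consequently $P_KU_n$ is Cauchy in $X$ for each fixed $K\ge1$.

For $|\xi|>K$ we have $\langle\xi\rangle^{1/2}\le2w_K$. So (8) with $m=w_K$ gives

$$
\sup_n\|(1-P_K)U_n\|_X\lesssim\|w_Kf_0\|\longrightarrow0\qquad(K\to\infty).
$$

Hence $U_n$ is Cauchy in $X$, and converges there. It follows that $F_n$ and $G_n$ converge in $L^2(0,T;L^2)$ to the corresponding products of the limit. The limit therefore solves (4) with data $(u_0,B_0)$, and it satisfies (9).

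This proves the theorem for $s=\frac12$, including time continuity. It also proves all the assertions about $B$ for every $s$.

### Step 4. Higher regularity of the velocity

Return to a solution of (5), and put $\Omega=B+\kappa\operatorname{curl}u$. Since $\operatorname{curl}\operatorname{div}(B\otimes B)=\operatorname{curl}(J\times B)$, the Lorentz force cancels the Hall term:

$$
\partial_t\Omega-\mu\Delta\Omega=P_n\operatorname{curl}Z,\qquad Z=(\mu-\nu)\operatorname{curl}B+u\times B-\kappa\operatorname{div}(u\otimes u). \tag{11}
$$

Let $g=\langle\xi\rangle^{s-1}|\hat\Omega|$. We have

$$
\langle\xi\rangle^{3/2}|\hat B|\lesssim h,\qquad\langle\xi\rangle^s|\hat u|\lesssim g+h. \tag{12}
$$

The first bound follows from (6), as does the second for $|\xi|\le1$. For $|\xi|>1$, use $\kappa|\xi||\hat u|=|\hat\Omega-\hat B|$ and $s-1\le\frac32$.

To estimate $u\times B$ and $u\otimes u$, we use respectively

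$$
\langle\xi\rangle^{s-1}\lesssim\langle\eta\rangle^s+\langle\xi-\eta\rangle^{3/2},\qquad\langle\xi\rangle^s\lesssim\langle\eta\rangle^s+\langle\xi-\eta\rangle^s .
$$

With (12), these give $\langle\xi\rangle^{s-1}|\hat Z|\lesssim|\xi|h+f*(g+h)$. By Lemma 3 and the bound $\|w_Nf\|\le2\varepsilon\le 2$,

$$
\|Z\|_{H^{s-1}}\lesssim\|\lambda h\|+\varepsilon\|\lambda g\|. \tag{13}
$$

The $H^{s-1}$ energy estimate for (11) now reads

$$
\frac d{dt}\|g\|^2+\mu\big\||\xi|g\big\|^2\le\mu^{-1}\|Z\|_{H^{s-1}}^2\le C_2\big(\|\lambda h\|^2+\varepsilon^2\|\lambda g\|^2\big),
$$

with $C_2=C_2(\mu,\nu,\kappa)$. Our last requirement on $\varepsilon$ is $C_2\varepsilon^2\le\min(1,\mu/2)$. Then

$$
\frac d{dt}\|g\|^2+\frac\mu2\big\||\xi|g\big\|^2\le N^2\|g\|^2+C_2\|\lambda h\|^2 .
$$

Since $\|g(0)\|\lesssim M$ and $N^2T\le1$, Gronwall's lemma and (9) give

$$
\sup_{[0,T]}\|g\|^2+\int_0^T\|\lambda g\|^2\,dt\lesssim M^2 . \tag{14}
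$$

By (9), (12) and (14), estimate (3) holds for $(u_n,B_n)$, and hence for the limit.

By (11), (13) and (14), $\Omega_n$ is bounded in $L^2(0,T;H^s)$ and $\partial_t\Omega_n$ is bounded in $L^2(0,T;H^{s-2})$. The limit $\Omega$ inherits these bounds, so $\Omega\in C([0,T];H^{s-1})$ by the Lions–Magenes lemma. Therefore

$$
\kappa\operatorname{curl}u=\Omega-B\in C([0,T];H^{s-1}).
$$

Since $u\in C([0,T];L^2)$ is divergence free, $u\in C([0,T];H^s)$. This completes the proof of Theorem 1. ∎

## 4. Decay of small solutions

Lemma 2 also gives the remaining assertion of [1, Theorem 1.3]. We combine it with the Fourier splitting method of Schonbek [10] and Wiegner [14], which was applied to (1) in [5].

**Theorem 4.** *Suppose that the hypotheses of Theorem 1 hold with $N=0$, and that for some $\gamma\in[0,\frac52]$ and $C_0>0$,*

$$
\int_{|\xi|\le\rho}\big(|\hat u_0|^2+|\hat B_0|^2\big)\,d\xi\le C_0\rho^{2\gamma}\qquad(0<\rho\le1). \tag{15}
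$$

*Then for every $r\ge0$ there is a constant $C$, depending on $r$, the coefficients and the data, such that $\|(u,B)(t)\|_{\dot H^r}\le Ct^{-(r+\gamma)/2}$ for all $t>0$.*

For $\gamma=0$, condition (15) is automatic. For $\gamma>0$, it follows from the hypothesis $(u_0,B_0)\in\dot B^{-\gamma}_{2,\infty}$ of [1] by summing over dyadic shells.

*Proof.* It suffices to prove the bound for (5), uniformly in $n$. By interpolation, we may take $r=k$ to be an integer. Constants may now depend on $k$ and the data. Put $y_k=\||\xi|^kf\|^2$.

*The case $k=0$.* Let $Y(t)=\int_0^ty_0$. Since $|\hat F|+|\hat G|\lesssim f*f\le y_0$, Duhamel's formula for (5), together with (6), gives

$$
f(t,\xi)\lesssim|\hat u_0|+|\hat B_0|+|\xi|\,Y(t)\qquad(|\xi|\le1).
$$

By (7) with $m=1$, we have $y_0'+cy_1\le0$. Set $\tau=t+3/c$ and $\rho^2=3/(c\tau)\le1$. Since $cy_1\ge\frac3\tau\big(y_0-\int_{|\xi|\le\rho}f^2\big)$, we obtain

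$$
(\tau^3y_0)'\le3\tau^2\int_{|\xi|\le\rho}f^2\,d\xi\lesssim\tau^{2-\gamma}+\tau^{-1/2}Y^2 .
$$

As $Y$ is nondecreasing, integration yields

$$
y_0\lesssim\tau^{-\gamma}+\tau^{-5/2}Y^2 .
$$

We use this at most three times. First, $Y\lesssim\tau$, so $y_0\lesssim\tau^{-\min(\gamma,1/2)}$. If $\gamma>\frac12$, then $Y\lesssim\tau^{1/2}$, so $y_0\lesssim\tau^{-\min(\gamma,3/2)}$. If $\gamma>\frac32$, then $Y\lesssim1$, so $y_0\lesssim\tau^{-\gamma}$. Thus $y_0\lesssim\tau^{-\gamma}$ in all cases.

*Higher derivatives.* Take $m=|\xi|^k$ in Lemma 2. By Plancherel, Hölder ($L^6\times L^3$) and Sobolev, $\|f*(mf)\|\lesssim y_1^{1/2}y_k^{1/4}y_{k+1}^{1/4}$. Young's inequality then gives

$$
y_k'+cy_{k+1}\lesssim y_1^2\,y_k .
$$

By (9), $\int_0^\infty y_1^2\le\int_0^\infty y_{1/2}\,y_{3/2}\lesssim1$. So Gronwall's lemma gives

$$
y_k(t)+c\int_{t'}^ty_{k+1}\lesssim y_k(t')\qquad(0\le t'\le t).
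$$

Using this for $k+1$ and then for $k$, we get

$$
t\,y_{k+1}(t)\lesssim\int_{t/2}^ty_{k+1}\lesssim y_k(t/2).
$$

By induction, $y_k(t)\lesssim t^{-k-\gamma}$. ∎

## References

1. S. Zhang, *Well-posedness for the incompressible Hall-MHD system with initial magnetic field belonging to $H^{3/2}(\mathbb R^3)$*, arXiv:2108.09599.
2. H. Bae, K. Kang, J. Shin, *On the regularity of magneto-vorticity field and the global existence for the Hall magnetohydrodynamic equations*, arXiv:2409.15847.
3. D. Chae, P. Degond, J.-G. Liu, *Well-posedness for Hall-magnetohydrodynamics*, Ann. Inst. H. Poincaré Anal. Non Linéaire 31 (2014), 555–565.
4. D. Chae, J. Lee, *On the blow-up criterion and small data global existence for the Hall-magnetohydrodynamics*, J. Differential Equations 256 (2014), 3835–3858.
5. D. Chae, M. Schonbek, *On the temporal decay for the Hall-magnetohydrodynamic equations*, arXiv:1302.4601.
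6. M. Dai, *Local well-posedness of the Hall-MHD system in $H^s(\mathbb R^n)$ with $s>n/2$*, arXiv:1709.02347.
7. M. Dai, *Local well-posedness for the Hall-MHD system in optimal Sobolev spaces*, arXiv:1803.09556.
8. R. Danchin, J. Tan, *On the well-posedness of the Hall-magnetohydrodynamics system in critical spaces*, Comm. Partial Differential Equations 46 (2021), 31–65.
9. R. Danchin, J. Tan, *The global solvability of the Hall-magnetohydrodynamics system in critical Sobolev spaces*, arXiv:1912.09194.
10. M. E. Schonbek, *$L^2$ decay for weak solutions of the Navier–Stokes equations*, Arch. Rational Mech. Anal. 88 (1985), 209–222.
11. J. Tan, *New energy functionals for the incompressible Hall-MHD system*, preprint.
12. T. Tao, *Global regularity of wave maps I. Small critical Sobolev norm in high dimension*, Int. Math. Res. Notices 2001, 299–328.
13. R. Temam, *Navier–Stokes Equations: Theory and Numerical Analysis*, North-Holland, 1977.
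14. M. Wiegner, *Decay results for weak solutions of the Navier–Stokes equations on $\mathbb R^n$*, J. London Math. Soc. 35 (1987), 303–313.
15. C. Wu, *Existence, uniqueness, and smoothing for generalized EMHD*, arXiv:2603.15986.
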